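\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\widetilde{\mathbb C}}
\newcommand{\Ainf}{\mathbb A_{\inf}}
\newcommand{\bM}{\mathbb M}
\newcommand{\bD}{\mathbb D}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fU}{\mathfrak U}
\newcommand{\wX}{\widetilde{\mathfrak X}}
\newcommand{\wU}{\widetilde{\mathfrak U}}
\newcommand{\cR}{\mathcal R}
\newcommand{\wR}{\widetilde{\mathcal R}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
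\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\rR}{\mathrm R}
\newcommand{\Leta}{\mathrm L\eta_\tau}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The optimal Riemann--Hilbert correspondence over Robba rings]{The optimal $p$-adic Riemann--Hilbert correspondence over Robba rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a semi-stable formal scheme $\fX$ over a perfectoid base and an interval $I\subset(\frac1{p-1},p)$, Chen, Liu, Wang, Yu and Zhu identified small $\CC^I$-local systems on the generic fiber with small flat connections on a lifting of $\fX$. We extend this correspondence, with its comparison of cohomology, to all intervals $I\subset(0,+\infty)$. Smallness is replaced by a weaker, pointwise condition: constancy on polydiscs whose radius is the distance between two untilts. We show that no correspondence compatible with smooth pull-back can include any further connection. Neither a lifting of $\fX$ nor, for Frobenius structures, a lifting of Frobenius is needed. As an application, we describe all vector bundles on the relative Fargues--Fontaine curve of a smooth rigid space \'etale locally by connections.
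\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the range of validity of the $p$-adic Riemann--Hilbert correspondence over Robba rings due to Chen, Liu, Wang, Yu and Zhu \cite{CLWYZ}. We prove the correspondence on every interval of radii, for objects singled out by a pointwise condition, and we show that the resulting class of connections cannot be enlarged. We then remove the hypotheses on liftings, and we deduce a local description of local systems that satisfy no smallness condition.

\subsection{Background}
Since the work of Scholze \cite{Sch13} and Liu--Zhu \cite{LZ17}, $p$-adic Riemann--Hilbert functors have been built from period sheaves. Over an algebraically closed base field they require a smallness condition, as does the $p$-adic Simpson correspondence of Faltings \cite{Fal05}.

Let $C$ be a complete algebraically closed extension of $\bQ_p$ and let $Z=\Spa(A,A^+)$ be affinoid perfectoid over $C$. Let $\fX$ be a semi-stable formal scheme over $A^+$ with generic fiber $X$, and let $\nu:X_v\to\fX_\et$ be the projection. For a closed interval $I\subset(0,+\infty)$, always with rational endpoints, let $\CC^I$ be the sheaf of functions on the corresponding relative Fargues--Fontaine annulus. A lifting $\wX$ of $\fX$ over $\Ainf(Z)$ gives a ringed topos $\wX^I$ over $\CC^I(Z)$. Connections on it take values in $\Omega^{1,\log}\{-1\}=\xi^{-1}\Omega^{1,\log}$, where $\xi$ generates the kernel of Fontaine's map $\theta$.

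For $I\subset(\frac1{p-1},p)$, the main theorem \cite[Th.~1.1]{CLWYZ} is an equivalence
\begin{equation}\label{eq:old}
\LS^\dagger(X,\CC^I)\simeq\MIC^\dagger(\wX^I)
\end{equation}
between small local systems and small flat connections, under which $\rR\nu_*$ becomes the de Rham complex. Smallness asks for local bases in which the matrices of the Galois action, or of the connection, obey a bound uniformly on $I$. It is natural to ask whether the restriction on $I$ is necessary, what the weakest possible smallness condition is, and whether liftings are needed.

\subsection{Main results}

\subsubsection{The correspondence on an arbitrary interval}
Let $x$ be a geometric point of $X$ with values in a field $C'$. Let $K\ne C'$ be another untilt of $C'^\flat$ which lies in the annulus of radii $I$, and let $\xi_K$ be its equation. The two untilts have a common quotient
\[\cO_{C'}/\xi_K=\cO_K/\xi,\]
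which defines their distance in the sense of Fargues and Fontaine \cite{FF18}. Let $\bD(x,K)$ be the closed polydisc of points of $X_{C'}$ that are congruent to $x$ modulo $\xi_K$, as logarithmic points of $\fX$.

We call a local system $\bM$ \emph{convergent} if $\bM/\xi_K$ is free on $\bD(x,K)$ for all $x$ and $K$. We call a flat connection on $\wX^I$ \emph{convergent} if, for all such $K$, it is trivial on the polydisc of points congruent modulo $\xi$ to any given $K$-point of $\wX^I$. See Definition~\ref{dfn:conv} for details. Neither condition involves a basis, a lattice or a uniform bound. Put $\tau=t/\xi$, where $t=\log[\epsilon]$.

\begin{thm}[Theorem \ref{thm:global}]\label{thm:A}
For every prime $p$ and every $I\subset(0,+\infty)$, there is an equivalence
\[\LS^{\conv}(X,\CC^I)\simeq\MIC^{\conv}(\wX^I)\]
between convergent local systems and convergent flat connections. It respects ranks, tensor products, duals and arbitrary pull-backs. If $\bM$ corresponds to $\cD$, then
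\[\Leta\rR\nu_*\bM\simeq\DR(\cD).\]
For $I\subset(\frac1{p-1},p)$, small objects are convergent and the equivalence restricts to \eqref{eq:old}.
\end{thm}

If $I$ contains no integral power of $p$ other than $1$, for instance if $I\subset(\frac1p,p)$, then $\tau$ is a unit and the d\'ecalage functor $\Leta$ can be omitted. For all other intervals it is needed (Remark~\ref{rmk:Leta}). Even for $I\subset(\frac1{p-1},p)$, a convergent object need not be small (Example~\ref{exam:strict}).

The hard part is to attach a connection to a convergent local system. We first descend the local system to some finite level of the toric tower. Constancy on $\bD(x,K)$ then says that the Galois orbits at $x$ are interpolated by analytic functions. A spectral radius argument makes this uniform in $x$, and Newton interpolation carries it across the zeros of $t$. The outcome is an action of an affinoid group containing $\mu_{p^n}^d$, and the invariants under $\mu_{p^n}^d$ form the required connection.

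\subsubsection{Optimality}
The equivalence \eqref{eq:old} commutes with smooth pull-back \cite[\S9]{CLWYZ}. This property alone forces convergence.

\begin{thm}[Theorem \ref{thm:optimal}]\label{thm:B}
Consider any class of flat connections on the spaces $\wX^I$ which is stable under smooth pull-back. Suppose that it maps to local systems, injectively on isomorphism classes and compatibly with smooth pull-back. Then all its members are convergent.
\end{thm}

In particular, there is no such correspondence for all flat connections.

\subsubsection{Liftings and Frobenius}
Convergent connections on different local liftings are canonically identified. So they form a category $\MIC^{\conv}(\fX,I)$ for every semi-stable $\fX$.

\begin{thm}[Theorems \ref{thm:global} and \ref{thm:Frob}]\label{thm:C}
Theorem~\ref{thm:A} holds for $\MIC^{\conv}(\fX,I)$, whether or not $\fX$ is liftable. If $I\cap I/p$ is non-empty and does not contain $1/p$, it induces an equivalence between convergent $\varphi$-modules over $\CC^I$ and convergent $\varphi$-connections.
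\end{thm}

The corresponding result \cite[Th.~1.3]{CLWYZ} assumes a global lifting of Frobenius, and its conditions on $I$ exclude $p=2$.

\subsection{Application}
After a Kummer covering, no condition on the local system remains.

\begin{thm}[Theorem \ref{thm:all}]\label{thm:D}
Let $C$ be the completed algebraic closure of a complete discretely valued field with perfect residue field, let $X$ be any smooth rigid space over $C$, and let $I\subset(\frac1p,p)$. The stack of all $\CC^I$-local systems on $X_\et$ is the stackification of $\fU\mapsto\MIC^{\conv}(\fU,I)$, where $\fU$ runs over the framed semi-stable affines with generic fiber \'etale over $X$. Vector bundles on the relative Fargues--Fontaine curve are obtained in the same way from $\varphi$-connections.
\end{thm}

\subsection{Comparison with previous works}

\begin{itemize}
\item Modulo $\xi$, and over $\mathbb B_{\mathrm{dR}}^+$, smallness was relaxed to Hitchin-smallness in \cite{AHLB23,ShW24,LMNQW}. The estimate in Proposition~\ref{prop:conv}(3) reduces modulo $\xi$ to their bound on the Higgs field. D\'evissage from the Higgs case is not available on an annulus, where the radius of convergence takes the place of the Hitchin map.

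\item Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze \cite{ALRS26} identify perfect complexes on the relative Fargues--Fontaine curve of a smooth partially proper space with perfect complexes on a twistor stack. Bhatt \cite{Bha26} reports on work with Heuer, Petrov and Vologodsky that identifies prismatic crystals over $\varphi$-crystalline prisms with connections twisted by a gerbe. Our question is a different one, namely which local systems come from untwisted connections on a lifting of the given model.

\item Passing between connections and $q$-difference modules by Taylor series is Pulita's confluence \cite{Pul08}, and $q$-Newton series are used by Di Vizio \cite{DV04}. Lemma~\ref{lem:uniform} rests on the classical relation between spectral radii and Dwork's generic discs \cite{Ked10}. Measuring ramification by the radius of a tube on which an object splits is an idea of Abbes and Saito \cite{AS02}. The gluing of local liftings follows the theory of crystals; see \cite{Fal05,AGT16} for the Higgs case.

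\item Theorem~\ref{thm:decompletion} is a form of Tate--Sen decompletion \cite{BC08,KL16}, and we claim no novelty for it. For trivial coefficients, $\mathrm L\eta_t\rR\nu_*\CC^I$ was studied by Le Bras \cite{LB18} and Bosco \cite{Bos23}. Integral comparisons with coefficients on smooth formal schemes are in \cite{MT20,Tsu25}. The simultaneous use of several charts in \S\ref{sec:global} is borrowed from \cite{BMS18,CK19}.
\end{itemize}

\subsection{Organization of the paper}
In \S\ref{sec:robba} and \S\ref{sec:ss} we fix notation and define convergence. In \S\ref{sec:conn} we attach a local system to a convergent connection. The decompletion theorem is proved in \S\ref{sec:dec} and the local correspondence in \S\ref{sec:local}. In \S\ref{sec:global} we globalize and prove optimality. Frobenius is treated in \S\ref{sec:frob}, and Theorem~\ref{thm:D} in \S\ref{sec:app}.

\section{Period sheaves of Robba rings}\label{sec:robba}

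The letters $K$ and $C'$ denote complete algebraically closed extensions of $\bQ_p$, normalized by $|p|=p^{-1}$. Put $\omega=p^{-1/(p-1)}$. Then $|k!|\ge\omega^k$ for all $k$, and $|k!|=\omega^{k-1}$ if $k$ is a power of $p$. A \emph{point} of a Banach $\bQ_p$-algebra is a continuous homomorphism $x$ to some $K$, written $f\mapsto f(x)$. For topological statements we identify points with their images in the Berkovich spectrum.

Fix $\varpi=(p,p^{1/p},\dots)$, with its rational powers, and $\epsilon=(1,\zeta_p,\dots)$ in $C^\flat$. Put $A_{\inf}=W(\cO_{C^\flat})$ and
\[q^\alpha=[\epsilon^\alpha]\quad(\alpha\in\bQ_p),\qquad u=q^{1/p}-1,\qquad \xi=\frac{q-1}{u},\qquad t=\log q,\qquad\tau=\frac t\xi.\]
Fix $I=[r,s]\subset(0,+\infty)$ with $r,s\in\bQ$. For $U=\Spa(S,S^+)$ affinoid perfectoid over $C$, the ring $\CC^I(U)$ is the completion of $\Ainf(U)[\frac1{p[\varpi]}]$ for the power-multiplicative norm
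\[|\cdot|_I=\sup_{\rho\in I}|\cdot|_\rho,\qquad\Big|\sum_n[y_n]p^n\Big|_\rho=\sup_n\|y_n\|^\rho p^{-n}.\]
Put $B_0=\CC^I(\Spa(C,\cO_C))$ and $B=\CC^I(Z)$. We use the following known facts; see \cite[\S5]{KL15} and \cite[Ch.~2]{FF18} for the first two, and \cite[Prop.~19.5.3]{SW20} and \cite[Prop.~II.2.1]{FS21} for the third.

\begin{enumerate}
\item[(R1)] For any $\rho>0$, replacing $\|\cdot\|$ by a multiplicative seminorm $\beta$ in the Berkovich spectrum of $S^\flat$ gives a multiplicative seminorm $|\cdot|_{\beta,\rho}$. A point $\CC^I(U)\to K$ amounts to a map $\Spa(C',\cO_{C'})\to U$ together with an identification $C'^\flat=K^\flat$ under which the image of $[\varpi]$ in $K$ has absolute value in $p^{-I}$. Let $\xi_K$ generate the kernel of $W(\cO_{C'^\flat})\to\cO_K$. On perfectoid spaces over $C'$, the quotient $\CC^I/\xi_K$ is the structure sheaf of the untilt over $K$.

\item[(R2)] The ring $B_0$ is a principal ideal domain, and the $|\cdot|_\rho$ are multiplicative norms on it which depend continuously on $\rho$. Up to a unit, $t$ is the product of the distinct primes $\phi^j(\xi)$ with $p^{-j}\in I$. For these $j$, the map $\theta\circ\phi^{-j}$ identifies $\CC^I(U)/\phi^j(\xi)$ with $S$.

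\item[(R3)] Finite projective $\CC^I(U)$-modules satisfy $v$-descent, and the associated sheaves have no higher cohomology on affinoid perfectoid spaces.
\end{enumerate}

A \emph{local system} is a sheaf of $\CC^I$-modules on $X_v$ which is locally a direct summand of a finite free module.

A point of a Banach $B_0$-algebra is a \emph{Gauss point} of parameter $\rho$ if it induces $|\cdot|_\rho$ on $B_0$. At such a point $t$ does not vanish, and $|\xi|=\max(p^{-1},p^{-\rho})$. By (R1), the norm $|f|_\rho$ of $f\in\CC^I(U)$ is the supremum of $|f(x)|$ over the Gauss points of parameter $\rho$. Hence $|bf|_\rho=|b|_\rho|f|_\rho$ for $b\in B_0$. In particular $\CC^I(U)$ is torsion-free over $B_0$, and $|\cdot|_\rho$ extends to $\CC^I(U)[1/t]$.

For $\alpha\ne0$, the element $q^\alpha-1$ divides $\alpha t=\log q^\alpha$ in $B_0$, and it divides $q^{\alpha'}-1$ in $A_{\inf}$ whenever $\alpha'\in\alpha\bZ_p$. It lies in $\phi^j(\xi)A_{\inf}$ exactly when $\alpha\in p^j\bZ_p$. In particular $u$ divides $\tau$.

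For a complex $F$ of $\tau$-torsion-free modules, put $(\eta_\tau F)^i=\{y\in\tau^iF^i: dy\in\tau^{i+1}F^{i+1}\}$. Then $H^i(\eta_\tau F)\cong H^i(F)/H^i(F)[\tau]$. The construction induces a functor $\Leta$ on derived categories, and it commutes with localization, filtered colimits and sheafification \cite[\S6]{BMS18}.

\section{Semi-stable formal schemes, liftings, and discs}\label{sec:ss}

\subsection{Liftings}
We follow the conventions of \cite[\S3]{CLWYZ}. Put $\Lambda=\Ainf(Z)$. For $0\le h\le d$ and $a\in\bQ_{\ge0}$, put
\[\Lambda^\square=\Lambda\la T_0,\dots,T_h,T_{h+1}^{\pm1},\dots,T_d^{\pm1}\ra/(T_0\cdots T_h-[\varpi^a]),\]
with the log-structure generated by the $T_i$ and by $[A^{\flat\times}\cap A^{\flat+}]$. A \emph{framed affine} is an affine formal scheme $\fU=\Spf\cR$ with an \'etale map to $\Spf(\Lambda^\square/\xi)$. We write $U$ for its generic fiber. Its \emph{standard lifting} $\wU=\Spf\wR$ is the unique lifting which is $(p,\xi)$-completely \'etale over $\Lambda^\square$. A \emph{semi-stable formal scheme} is a log formal scheme over $A^+$ which is \'etale locally a framed affine, and its liftings are \'etale locally standard. Morphisms of these objects are logarithmic.

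Let $B^+$ be a ring of definition of $B$ containing the image of $\Lambda$. The sheaf $\cO_{\wX^I}$ on $\fX_\et$ has sections
\[R=(\wR\,\widehat\otimes_\Lambda B^+)[1/p]\]
over an affine with lifting $\wR$. A \emph{flat connection} on $\wX^I$ is a module $\cD$, locally a direct summand of a finite free module, with an integrable connection $\cD\to\cD\otimes\Omega^{1,\log}\{-1\}$.

\begin{lem}\label{lem:torsor}
Let $\wR$ be a standard lifting. Let $\cP$ be the ring of a lifted affine semi-stable formal scheme, or a power series ring over it in variables $w$. Let $\mathfrak a$ be one of the ideals $(p)$, $(\xi)$, $(w)$, $(\xi,w)$. The lifts to $\cP$ of a given logarithmic map $\wR\to\cP/\mathfrak a$, linear or $\phi$-semilinear over $\Lambda$, form a torsor under $(1+\mathfrak a)^d$, which acts by multiplying the images of $T_1,\dots,T_d$.
\end{lem}
\begin{proof}
This is the usual deformation theory of \cite[\S3]{Kat89}. The log-structure of $\cP$ is integral, so the lifts of one of its sections modulo $\mathfrak a$ form a torsor under $1+\mathfrak a$. Lift $T_1,\dots,T_d$ arbitrarily. Exactly one lift of $T_0$ then satisfies the relation, and the resulting map on $\Lambda^\square$ extends uniquely to $\wR$ by \'etaleness.
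\end{proof}

Let $\partial_1,\dots,\partial_d$ be the derivations dual to $\dlog T_1,\dots,\dlog T_d$. The lemma gives the Taylor homomorphism
\begin{equation}\label{eq:taylor}
\wR\to\wR[[w_1,\dots,w_d]],\qquad T_i\mapsto T_i(1+w_i),\qquad f\mapsto\sum_{k\in\bN^d}\binom\partial k(f)\,w^k .
\end{equation}
It also shows that a change of framing changes \eqref{eq:taylor} by an $\wR$-automorphism of $\wR[[w]]$ which preserves the ideal $(w)$.

Substituting $w=\xi V$ gives $\mu:R\to R\la V_1,\dots,V_d\ra$. This is a coaction of the Hopf algebra $\cG=B\la V\ra$ of the commutative group law $V_i+V_i'+\xi V_iV_i'$. The elements $Y_i=1+\xi V_i$ are group-like. For a point $x:R\to K$, we write $\mu_x:R\to K\la V\ra$ for the specialization of $\mu$.

\subsection{Discs and convergence}
Let $x:\Spa(C',\cO_{C'})\to U$ be a geometric point, and let $K$ be an untilt as in (R1) with $\theta(\xi_K)\neq0$. Reduce \eqref{eq:taylor} modulo $\xi$ and evaluate the coefficients at $x$. This gives a map from the open unit polydisc over $C'$ to $U$. Let $\bD(x,K)\to U$ be its restriction to the closed polydisc $|w_i|\le|\theta(\xi_K)|$.

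\begin{dfn}\label{dfn:conv}
\begin{enumerate}
\item A local system $\bM$ on $U$ is \emph{convergent} if, for all $x$ and $K$ as above, $\bM/\xi_K$ is a free $\CC^I/\xi_K$-module on $\bD(x,K)_v$.
\item A flat connection on a finite projective $R$-module $D$ is \emph{convergent} if, for every point $x:R\to K$ with $\xi(x)\ne0$, the $K\la V\ra$-module $\mu_x^*D$ has a horizontal basis.
\end{enumerate}
\end{dfn}

The discs in both parts are independent of the framing, by the remark after \eqref{eq:taylor}. Points and discs lift along \'etale coverings of $\fU$. Hence both notions are local on $\fX_\et$, and they define full subcategories $\LS^{\conv}(X,\CC^I)$ and $\MIC^{\conv}(\wX^I)$ for any $\fX$ and $\wX$.

\subsection{The toric tower}
Let $\fU$ be a framed affine. Extracting all $p$-power roots of the $T_i$ gives an affinoid perfectoid covering $U_\infty\to U$ with group $\Gamma=\bigoplus_{i=1}^d\bZ_p\gamma_i$. Put $R_\infty=\CC^I(U_\infty)$. It is an $R$-algebra through $T_i\mapsto[T_i^\flat]$, and $\gamma_i$ multiplies $T^\alpha=\prod_{j=1}^d[T_j^\flat]^{\alpha_j}$ by $q^{\alpha_i}$. Put $J=(\bZ[\frac1p]\cap[0,1))^d$ and $J_n=J\cap p^{-n}\bZ^d$.

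\begin{lem}\label{lem:decomp}
We have $R_\infty=\widehat\bigoplus_{\alpha\in J}R\,T^\alpha$ as Banach $R$-modules.
\end{lem}
\begin{proof}
Let $\Lambda_\infty^\square$ be the completed perfection of $\Lambda^\square$ for the Frobenius lift $T_i\mapsto T_i^p$. The ring $\wR\widehat\otimes_{\Lambda^\square}\Lambda^\square_\infty$ is the ring of Witt vectors of a perfect ring of definition of $\cO(U_\infty^\flat)$. As rational localization commutes with base change, applying $(-\widehat\otimes_\Lambda B^+)[1/p]$ to it gives $R_\infty$.

The monomial basis grades $\Lambda^\square_\infty=\widehat\bigoplus_{\alpha\in J}\Lambda_\alpha$ by the exponents of $T_1,\dots,T_d$ modulo $\bZ^d$, after eliminating $T_0$, and $\Lambda_0=\Lambda^\square$. Since $[\varpi^a]T^{-\alpha}\in\Lambda_\infty^\square$, we have $[\varpi^a]\Lambda_\alpha\subset\Lambda^\square T^\alpha\subset\Lambda_\alpha$. So the inclusion of $\widehat\bigoplus\Lambda^\square T^\alpha$ in $\Lambda^\square_\infty$ has a linear inverse up to multiplication by $[\varpi^a]$, which is a unit of $B$.
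\end{proof}

Put $R_n=\bigoplus_{\alpha\in J_n}RT^\alpha$, with the norms induced from $R_\infty$. Every point of $R_n$ extends to $R_\infty$ by choosing roots of the $T_i(x)$. The map \eqref{eq:taylor} has an analogue $R_n\to R_n[[w]]$ with $T_i^{1/p^n}\mapsto T_i^{1/p^n}(1+w_i)$, whose coefficients $\binom{p^n\partial}{k}$ are uniformly bounded operators. Since the norms are power-multiplicative, these operators have norm at most $1$ for $|\cdot|_I$.

Put $\cG_n=\cG[Y_1^{1/p^n},\dots,Y_d^{1/p^n}]=\bigoplus_{\alpha\in J_n}\cG Y^\alpha$, with the $Y^\alpha$ group-like. Then $\mu$ extends to a coaction $R_n\to R_n\widehat\otimes_B\cG_n$ by $T^\alpha\mapsto T^\alpha Y^\alpha$. For $l\in\bZ_p^d$, regard $\gamma^l=\prod\gamma_i^{l_i}$ as the $B$-point
\[V_i=(q^{l_i}-1)/\xi,\qquad Y^\alpha=q^{l\cdot\alpha}\]
of $\cG_n$. By \'etaleness, evaluating $\mu$ at this point gives the action of $\gamma^l$ on $R_n$.

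By (R3) and \cite[Lem.~7.3]{BMS18}, the functor $\bM\mapsto M_\infty=\bM(U_\infty)$ identifies local systems on $U$ with finite projective $R_\infty$-modules with continuous semilinear $\Gamma$-action, and $\rR\Gamma(U_v,\bM)$ is the Koszul complex $\Kos(\gamma-1;M_\infty)$ of the operators $\gamma_i-1$.

\section{Convergent connections}\label{sec:conn}

\subsection{From pointwise to uniform convergence}
We write a connection as $\sum_i\nabla_i\otimes\xi^{-1}\dlog T_i$. Thus a \emph{flat connection over $R_n$} is a finite projective $R_n$-module $D$ with commuting $B$-linear operators $\nabla_i$ satisfying
\[\nabla_i(fm)=f\nabla_i(m)+\xi\partial_i(f)m.\]
Realize $D$ as a direct summand of a finite free module. Define $|m|_\rho$, $|m|_I$ and, for a point $x$, $|m|_x$ by taking the maximum over the coordinates.

\begin{lem}\label{lem:uniform}
Let $D$ be a flat connection over $R_n$. Put $\nabla_i'=p^n\xi^{-1}\nabla_i$ and $\lambda_\rho=|\xi|_\rho^{1/p^n}$. Suppose that for all $i$, all $m\in D$ and all Gauss points $x$, of parameter $\rho$ say,
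\[\lim_{k\to\infty}\Big|\binom{\nabla_i'}{k}m\Big|_x\lambda_\rho^k=0.\]
Then there are $c>0$ and $\kappa<1$ such that, for all $k\in\bN^d$, $\rho\in I$ and $m\in D[1/\xi]$,
\[\Big|\binom{\nabla'}{k}m\Big|_\rho\lambda_\rho^{|k|}\le c\,\kappa^{|k|}|m|_\rho .\]
\end{lem}
\begin{proof}
Let $\Xi$ be the set of Gauss points $x$ such that $|\binom{p^n\partial}{k}(f)(x)|\le|f(x)|$ for all $f\in R_n$ and all $k$. It is compact. For any Gauss point $x$, the formula $f\mapsto\sup_k|\binom{p^n\partial}k(f)(x)|$ defines a point of $\Xi$ with the same parameter which dominates $x$. Indeed, the Gauss norm on bounded power series is multiplicative, and a product of binomial polynomials is an integral combination of binomial polynomials. So it suffices to prove the estimate for $|\cdot|_x$, uniformly in $x\in\Xi$. We may treat one operator $\nabla'=\nabla_i'$ at a time. Write $\lambda_x$ for $\lambda_\rho$.

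Let $e_j\in D$ be the projections of the standard basis vectors, and put
\[b_k(x)=\max_{l\le k}\max_j\Big|\binom{\nabla'}le_j\Big|_x .\]
This is continuous in $x$. As $\lambda_x<1$, the hypothesis gives $b_k(x)\lambda_x^k\to0$. By the Leibniz rule
\[\binom{\nabla'}k(fm)=\sum_{l}\binom{p^n\partial_i}{k-l}(f)\binom{\nabla'}{l}(m),\]
the operator seminorm $\|\binom{\nabla'}k\|_x$ is at most $b_k(x)$ for $x\in\Xi$. Put
\[F_k(x)=\|\nabla'(\nabla'-1)\cdots(\nabla'-k+1)\|_x\,(\lambda_x/\omega)^k .\]
Conjugation by $T_i^{l/p^n}$ replaces $\nabla'$ by $\nabla'-l$ and preserves operator seminorms. Hence $F_{k+l}\le F_kF_l$.

If $k$ is a power of $p$, then $F_k(x)\le\omega^{-1}b_k(x)\lambda_x^k$. So every point of $\Xi$ has a neighborhood on which $F_k\le\frac12$ for one such $k$. Each $F_l$ is bounded on $\Xi$. Submultiplicativity and compactness now give $F_l\le c\kappa^l$ on $\Xi$ for all $l$, with some $\kappa<1$. Finally, $\|\binom{\nabla'}l\|_x\lambda_x^l\le F_l(x)$ because $|l!|\ge\omega^l$.
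\end{proof}

Put $P_k(z)=\frac1{k!}z(z-\xi)\cdots(z-(k-1)\xi)$, and $P_k(\nabla)=\prod_iP_{k_i}(\nabla_i)$ for $k\in\bN^d$.

\begin{prop}\label{prop:conv}
For a flat connection $D$ over $R$, the following are equivalent.
\begin{enumerate}
\item $D$ is convergent.
\item $\mu_x^*D$ has a horizontal basis for every Gauss point $x$.
\item There are $c>0$ and $\kappa<1$ with $\|P_k(\nabla)\|\le c\kappa^{|k|}$ for all $k$.
\item For all $m\in D$, the series $\mu_D(m)=\sum_kP_k(\nabla)(m)V^k$ lies in $D\la V\ra$.
\end{enumerate}
Moreover, $\nabla\mapsto\mu_D$ is a bijection from convergent connections on $D$ to $\mu$-semilinear coactions of $\cG$ on $D$.
\end{prop}
\begin{proof}
Clearly (1) implies (2), and (3) implies (4). Assume (2), and write $m\otimes1=\sum f_js_j$ in a horizontal basis of $\mu_x^*D$. In the coordinates $w=\xi V$, the operator $\binom{\nabla/\xi}k$ acts on the $f_j$ as $(1+w)^k\partial_w^k/k!$. Therefore
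\begin{equation}\label{eq:expansion}
\sum_k\Big(\binom{\nabla/\xi}{k}m\Big)(x)\,w^k=\sum_jf_j(w)\,s_j(0).
\end{equation}
The right side converges for $|w_i|\le|\xi(x)|$. So Lemma~\ref{lem:uniform} with $n=0$ gives (3).

Formally $\mu_D=\prod_iY_i^{\nabla_i/\xi}$. It is $\mu$-semilinear and multiplicative for the group law. It is also the unique series with constant term the identity such that $Y_i\partial_{V_i}\mu_D=\mu_D\nabla_i$. Under (4) it is thus a coaction. Its linearization $\mu^*D\to D\la V\ra$ is an isomorphism, with inverse given by the antipode, and it trivializes the connection along $V$. This proves (1).

Finally, for any semilinear coaction the coefficients $\nabla_i$ of the $V_i$ form a flat connection. Differentiating the coassociativity identity gives the differential equation above, so the coaction is $\mu_D$.
\end{proof}

\subsection{Taylor isomorphisms}
Let $Q$ be a $\xi$-torsion-free Banach $B$-algebra. Two continuous $B$-algebra maps $\sigma,\sigma':R\to Q$ are \emph{close} if $\sigma'$ is obtained from $\mu$ by applying $\sigma$ to the coefficients and substituting power-bounded elements $v_i\in Q$ for the $V_i$. The $v_i$ are then unique, and closeness is an equivalence relation. For convergent $D$, specializing $\mu_D$ gives the \emph{Taylor isomorphism}
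\[\sigma'^*D\xrightarrow{\ \sim\ }\sigma^*D,\qquad m\otimes1\mapsto\sum_kP_k(\nabla)(m)\otimes v^k.\]
These isomorphisms are transitive and functorial in $Q$. As for any integrable connection, they are horizontal for the pulled-back connections.

\begin{lem}\label{lem:close}
Let $\fU$ and $\fU'$ be framed affines, and let $D$ be a convergent connection over $R$.
\begin{enumerate}
\item Every morphism $f:\fU'\to\fU$ lifts to some $\tilde f:\wR\to\wR'$, and any two lifts are close.
\item The connection $\tilde f^*D$ is convergent. Composition with $\tilde f$ preserves closeness, and the Taylor isomorphisms of $\tilde f^*D$ agree with those of $D$.
\item Let $U'=\Spa(S,S^+)\to U$ be affinoid perfectoid. Any two $\Lambda$-algebra maps $\wR\to W(S^{\flat\circ})$ lifting $\cR\to S^\circ$ induce close maps $R\to\CC^I(U')$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is Lemma~\ref{lem:torsor}.

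For item (2): By the same lemma, the maps $\mu'\circ\tilde f$ and $\tilde f$ from $R$ to $R'\la V'\ra$ are close. The Taylor isomorphism between them is horizontal and is the identity at $V'=0$. So it is given by the formal series $\mu_{\tilde f^*D}$, which therefore converges. This is the universal case of the assertion.

For item (3): Put $W=W(S^{\flat\circ})$, and let $y=\sum[y_n]p^n$ be the image of $T_i$ under a lift. Then $yz=[b]$ for some $z\in W$ and $b\in S^{\flat\times}$. For all $\beta$ and $\rho>0$ we have $|y|_{\beta,\rho}\ge\beta(y_0)^\rho$ and $|z|_{\beta,\rho}\ge\beta(z_0)^\rho$. By multiplicativity both are equalities. Letting $\rho\to\infty$ gives $\beta(y_n)\le\beta(y_0)$, that is,
\begin{equation}\label{eq:teich}
y\in[y_0]\,(1+pW).
\end{equation}
Let $y'$ be the image of $T_i$ under a second lift. As $\theta(y)=\theta(y')$, the quotient $y_0'/y_0$ has absolute value $1$ everywhere. So $y'/y$ is a unit of $W$, and it lies in $1+\xi W$. By \'etaleness, a lift is determined by the images of $T_1,\dots,T_d$. Hence the two lifts are close.
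\end{proof}

By items (1) and (2), the category $\MIC^{\conv}(R)$ of convergent connections is functorial in the framed affine $\fU$, for morphisms that need not respect framings.

\begin{construction}\label{con:M}
Let $D\in\MIC^{\conv}(R)$. The affinoid perfectoid $U'\to U$ which admit a lift $\sigma$ as in Lemma~\ref{lem:close}(3) form a covering sieve, since $U_\infty$ is one of them. Put $\bM(D)(U')=\sigma^*D$. By the Taylor isomorphisms this is independent of $\sigma$, so it defines a local system $\bM(D)$ on $U$. The functor $\bM$ preserves ranks, tensor products and duals. By Lemma~\ref{lem:close}(2), it commutes with pull-back along all morphisms of framed affines. Explicitly, $\bM(D)(U_\infty)=D\otimes_RR_\infty$, and $\gamma_i$ acts on $D$ by
\begin{equation}\label{eq:gamma}
\gamma_i=\sum_{k\ge0}u^kP_k(\nabla_i).
\end{equation}
\end{construction}

\section{A decompletion theorem}\label{sec:dec}

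We need decompletion for arbitrary $I$ and for finite projective modules, with no smallness assumption. We include a direct proof.

\begin{lem}\label{lem:graph}
Let $E=E'\oplus E''$ be an orthogonal sum of Banach spaces, and let $0<\varepsilon\le\kappa<1$. Let $\delta^0=\delta'\oplus\delta''$ be a bounded operator with $\|\delta'\|\le\kappa$ and with $\delta''$ invertible, $\|\delta''^{-1}\|\le1$. Suppose that $\|\delta-\delta^0\|\le\varepsilon$. Then $\{m:\delta^lm\to0\}$ is the graph of a linear map $g:E'\to E''$ of norm at most $\varepsilon$, and $\delta$ has norm at most $\kappa$ on it.
\end{lem}
\begin{proof}
Write $\delta=(\delta_{ij})$ in block form, so that $\|\delta_{22}^{-1}\|\le1$. The map $g\mapsto\delta_{22}^{-1}(g\delta_{11}+g\delta_{12}g-\delta_{21})$ is a contraction of the ball $\|g\|\le\varepsilon$. The graph of its fixed point is $\delta$-stable, and $\delta$ acts on it as $\delta_{11}+\delta_{12}g$. On the quotient by the graph, $\delta$ acts as $\delta_{22}-g\delta_{12}$, which does not decrease norms.
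\end{proof}

\begin{thm}\label{thm:decompletion}
Let $M_\infty$ be a finite projective $R_\infty$-module with a continuous semilinear $\Gamma$-action. For some $n$, there is a $\Gamma$-stable finite projective $R_n$-submodule $M_n$ with $M_n\otimes_{R_n}R_\infty=M_\infty$. The limits $\log\gamma_i=\lim_l(\gamma_i^{p^l}-1)/p^l$ exist as bounded operators on $M_n$, and $\gamma_i^{p^l}=\exp(p^l\log\gamma_i)$ for $l\gg0$.
\end{thm}
\begin{proof}
We use the norm $\|\sum f_\alpha T^\alpha\|=\sup|f_\alpha|_I$ on $R_\infty$, for which multiplication is bounded. Write $M_\infty=\pi R_\infty^{\ell}$ with $\pi$ an idempotent matrix. The closed subalgebras $R_n$ have dense union. An approximate idempotent is near an idempotent, and nearby idempotents are conjugate. So we may assume that $\pi$ has entries in some $R_{n_0}$.

Fix $j\ge0$ with $p^{j+1}>s$. Then $v=q^{p^{-j-1}}-1$ is a unit of $B_0$, and $q^{p^{-j}}-1=v\phi^{-j}(\xi)$. Put $\kappa=|\phi^{-j}(\xi)|_I<1$. For large $k$, put $n=k+j$ and $g_i=\gamma_i^{p^k}$. By \eqref{eq:taylor}, the operator $(g_i-1)/(q^{p^k}-1)$ has norm at most $1$ on $R$. Also $q^{p^{-j}}-1$ divides $q^{p^k}-1$ and $q^{p^k\alpha_i}-1$ in $A_{\inf}$, for $\alpha\in J_n$. Hence $(g_i-1)/v$ has norm at most $\kappa$ on $R_n$.

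Let $g_i^0$ be the coordinatewise action of $g_i$ on $R_\infty^\ell$. The given action is $g_i=A_ig_i^0$, where the columns of $A_i$ are the images of the columns of $\pi$. As $k\to\infty$, both $A_i$ and $g_i^0(\pi)$ tend to $\pi$. On $M_\infty$, put
\[\delta_i=(g_i-1)/v,\qquad\delta_i^0=(\pi g_i^0-1)/v.\]
Given $0<\varepsilon\le\kappa$, we have $\|\delta_i-\delta_i^0\|\le\varepsilon$ for large $k$. The identity
\[\pi g_i^0(m)-m=(g_i^0(m)-m)+(\pi-g_i^0(\pi))g_i^0(m)\]
shows that $\delta_i^0$ has norm at most $\kappa$ on $L=\pi R_n^\ell$, again for large $k$. In the orthogonal decomposition $M_\infty=\widehat\bigoplus_{\beta\in p^{-n}J}LT^\beta$ we have
\[\delta_i^0(mT^\beta)=\Big(\frac{q^{p^k\beta_i}-1}{v}\,m+q^{p^k\beta_i}\delta_i^0(m)\Big)T^\beta .\]
If $\beta_i\neq0$, then $v/(q^{p^k\beta_i}-1)\in A_{\inf}$. So $\delta_i^0$ has norm at most $\kappa$ on the summands with $\beta_i=0$, and has an inverse of norm at most $1$ on the others.

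Let $M^{(i)}$ be the set of $m$ with $\delta_1^lm,\dots,\delta_i^lm\to0$. Let $E_i$ be the completed sum of the summands with $\beta_1=\dots=\beta_i=0$. We claim that the projection $M^{(i)}\to E_i$ is bijective, with inverse within $\varepsilon$ of the inclusion. This is trivial for $i=0$. Suppose it holds for $i$. The operator $\delta_{i+1}$ preserves $M^{(i)}$, and $\delta_{i+1}^0$ commutes with the projection. So the transport of $\delta_{i+1}$ to $E_i$ is within $\varepsilon$ of $\delta^0_{i+1}$, and Lemma~\ref{lem:graph} gives the claim for $i+1$.

Put $M_n=M^{(d)}$. It is $\Gamma$-stable, and each $\delta_i$ has norm at most $\kappa$ on it. Iterating the formula $\delta_i(fm)=\delta_i(f)g_i(m)+f\delta_i(m)$ shows that it is an $R_n$-module. Hence the inverse $L\to M_n$ of the projection is an $R_n$-linear isomorphism. Its $R_\infty$-linear extension $M_\infty\to M_\infty$ differs from the identity by an operator of norm $O(\varepsilon)$, so it is bijective for small $\varepsilon$. The assertions on $\log\gamma_i$ follow from $\|g_i-1\|<1$ on $M_n$.
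\end{proof}

The conclusions persist when we replace $M_n$ by $M_{n'}=M_n\otimes_{R_n}R_{n'}$ for $n'\ge n$. On $R_n$ we have $\log\gamma_i=t\partial_i$, so on $M_n$ we have
\begin{equation}\label{eq:leibniz}
\log\gamma_i(fm)=f\log\gamma_i(m)+t\,\partial_i(f)m .
\end{equation}

\section{Local Riemann--Hilbert correspondence}\label{sec:local}

Throughout this section $\fU$ is a framed affine. Our goal is the following theorem.

\begin{thm}\label{thm:local}
The functor $\bM:\MIC^{\conv}(R)\to\LS^{\conv}(U,\CC^I)$ is an equivalence, and
\[\Leta\rR\Gamma(U_v,\bM(D))\simeq\DR(D).\]
\end{thm}

\subsection{$\Gamma$-cohomology and de Rham cohomology}

\begin{lem}\label{lem:koszul}
Let $E$ be a $\tau$-torsion-free Banach $B$-module with finitely many commuting bounded $B$-linear operators $\nabla_i$ such that $\|P_k(\nabla_i)\|\to0$. Define $\gamma_i$ by \eqref{eq:gamma}.
\begin{enumerate}
\item We have $\gamma_i=1+u\delta_i$ with $\delta_i$ topologically nilpotent, and $\log\gamma_i=\tau\nabla_i$.
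\item There is a natural quasi-isomorphism $\eta_\tau\Kos(\gamma-1;E)\to\Kos(\nabla;E)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cA$ be the closed commutative $B$-algebra of operators generated by the $\nabla_i$.

For item (1): The series $\chi_i(V)=\sum_kP_k(\nabla_i)V^k$ is a unit of $\cA\la V\ra$, with inverse $\chi_i(-V/(1+\xi V))$. A unit of a Tate algebra over a field with constant term $1$ has all its other coefficients of absolute value less than $1$. Applying this at every point of $\cA$, we see that $P_k(\nabla_i)$ is topologically nilpotent for $k\ge1$. Hence so is $\delta_i=\sum_{k\ge1}u^{k-1}P_k(\nabla_i)$. It also follows that $\log\chi_i$ converges in $\cA\la V\ra$. As a formal series it equals $\nabla_i\cdot\xi^{-1}\log(1+\xi V)$. Now put $V=u$.

For item (2): Put $\psi_i=\sum_{k\ge0}(1-\gamma_i)^k/(k+1)\in\cA$, so that $\tau\nabla_i=\psi_i(\gamma_i-1)$. Multiply the component of the Koszul complex indexed by a set $\Sigma$ by $\prod_{i\in\Sigma}\psi_i$. This is a map $\Kos(\gamma-1;E)\to\Kos(\tau\nabla;E)$. Apply $\eta_\tau$ to it, and note that $\eta_\tau\Kos(\tau\nabla;E)\cong\Kos(\nabla;E)$.

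We check that the result is a quasi-isomorphism after localizing at a maximal ideal $\mathfrak m$ of $\cA$. If no $\psi_i$ lies in $\mathfrak m$, it becomes an isomorphism. Suppose that $\psi_i\in\mathfrak m$. Then $\gamma_i-1\notin\mathfrak m$, because $\psi_i\equiv1$ modulo $\gamma_i-1$. Also $\nabla_i\notin\mathfrak m$, because $\mathfrak m$ is closed and $\gamma_i-1$ lies in the closure of $\nabla_i\cA$. So both localized complexes are acyclic.
\end{proof}

\begin{prop}\label{prop:ff}
For $D\in\MIC^{\conv}(R)$, both maps
\[\DR(D)\longleftarrow\eta_\tau\Kos(\gamma-1;D)\longrightarrow\eta_\tau\Kos(\gamma-1;D\otimes_RR_\infty)\]
are quasi-isomorphisms. The functor $\bM$ is fully faithful.
\end{prop}
\begin{proof}
The first map is covered by Lemma~\ref{lem:koszul}. The complement of $D$ in $D\otimes R_\infty$ is the sum, over $i$, of the modules $E_i=\widehat\bigoplus DT^\alpha$, where $\alpha$ runs over the elements of $J$ whose first non-zero entry is $\alpha_i$. On such a summand $DT^\alpha$, the operator $\gamma_i-1$ is
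\[(q^{\alpha_i}-1)\big(1+c_\alpha q^{\alpha_i}\delta_i\big),\qquad c_\alpha=u/(q^{\alpha_i}-1)\in A_{\inf}.\]
The second factor has an inverse of norm at most $\sup_l\|\delta_i^l\|$, which is independent of $\alpha$. So there is an operator on $E_i$ which commutes with $\Gamma$ and whose product with $\gamma_i-1$ is $u$. Hence $u$, and therefore $\tau$, kills the cohomology of $\Kos(\gamma-1;E_i)$. Thus the second map is a quasi-isomorphism.

In degree $0$ we get $(D\otimes R_\infty)^\Gamma=D^{\nabla=0}$. Applied to $D_1^\vee\otimes D_2$, this gives full faithfulness.
\end{proof}

\subsection{Local systems on discs}
Let $x:R_\infty\to K$ be a point with $\xi(x)\ne0$. By (R1) it determines a geometric point of $U$, again written $x$, and a disc $\bD(x,K)$. All discs in Definition~\ref{dfn:conv}(1) arise in this way. Put
\[\cG_{n,K}=\bigoplus_{\alpha\in J_n}K\la V\ra Y^\alpha,\qquad\cG_{\infty,K}=\widehat\bigoplus_{\alpha\in J}K\la V\ra Y^\alpha,\]
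with the norms for which the monomials $V^kY^\alpha$ are orthonormal. The group $\Gamma$ acts on these rings by translation. Specializing $\mu$ gives $\Gamma$-equivariant maps $\mu_x:R_n\to\cG_{n,K}$ for $n\le\infty$.

\begin{lem}\label{lem:disc}
For a local system $\bM$ on $U$, the module $\bM/\xi_K$ is free on $\bD(x,K)$ if and only if $\mu_x^*M_\infty$ has a $\Gamma$-invariant basis.
\end{lem}
\begin{proof}
Put $\bD_\infty=\bD(x,K)\times_UU_\infty$. The functions $y_i=T_i/T_i(x)$ and their roots identify $\bD_\infty$ with the rational subset $|y_i-1|\le|\theta(\xi_K)|$ of the perfectoid torus over $C'$. On the tilt, this condition reads $[y_i^\flat]\equiv1$ modulo $(\xi,\xi_K)$, which is symmetric in the two untilts. So the untilt of $\bD_\infty^\flat$ over $K$ is the rational subset $|Y_i-1|\le|\xi(x)|$ of the perfectoid torus over $K$. Its ring of functions is $\cG_{\infty,K}$.

The induced map $R_\infty\to\cG_{\infty,K}$ sends $T^\alpha$ to $T^\alpha(x)Y^\alpha$. On $\wR$ it is congruent modulo $\xi$ to the constant map $x$, since $\cR\to\cO^+(\bD(x,K))/\theta(\xi_K)$ is constant. By \'etaleness, it equals $\mu_x$. Hence $(\bM/\xi_K)(\bD_\infty)=\mu_x^*M_\infty$. The lemma follows, since $\bD_\infty\to\bD(x,K)$ is a $\Gamma$-torsor.
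\end{proof}

For convergent $D$, the Taylor isomorphism $\mu_x^*D\cong x^*D\otimes_KK\la V\ra$ is $\Gamma$-equivariant, with trivial action on $x^*D$. So $\bM(D)$ is convergent.

\subsection{Proof of Theorem \ref{thm:local}}
It remains to prove essential surjectivity. Let $\bM$ be convergent, and choose $M_n\subset M_\infty$ by Theorem~\ref{thm:decompletion}.

\smallskip\noindent\emph{Step 1: The connection at level $n$.}
Let $x:R_\infty\to K$ satisfy $\xi(x)\neq0$, and put $N_n=\mu_x^*M_n$. Then
\[\mu_x^*M_\infty=\widehat\bigoplus_{\beta\in p^{-n}J}N_nY^\beta\]
equivariantly, and this module has an invariant basis. The components of an invariant vector are invariant, and a small perturbation of a basis is a basis. So finitely many non-zero invariant vectors $s_jY^{\beta_j}$, with $s_j\in N_n$, generate $\mu_x^*M_\infty$. Taking components at $\beta=0$ shows that the $s_j$ generate $N_n$. They satisfy
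\begin{equation}\label{eq:eigen}
\log\gamma_i(s_j)=-\beta_{j,i}\,t(x)\,s_j .
\end{equation}
Here $\log\gamma_i$ acts on $N_n$ by
\begin{equation}\label{eq:logN}
m\otimes f\longmapsto\log\gamma_i(m)\otimes f+\tau(x)\,m\otimes Y_i\partial_{V_i}f .
\end{equation}

Suppose first that $\tau(x)=0$. Then \eqref{eq:logN} is linear and kills the generators $s_j$, so it is zero. Evaluating at the identity of the group gives $(\log\gamma_i(m))(x)=0$ for all $m\in M_n$. By (R2), the ring $R_\infty/\tau$ is a finite product of perfectoid rings, so its points detect non-zero elements, and $\xi$ is invertible in it. Hence $\log\gamma_i(M_n)\subset\tau M_\infty\cap M_n=\tau M_n$. By \eqref{eq:leibniz}, the operators $\nabla_i=\tau^{-1}\log\gamma_i$ form a flat connection on $M_n$.

Suppose next that $x$ is a Gauss point. Give $N_n$ the quotient norm defined by a fixed finite set of generators of $M_n$. The maps $\mu_x$ and the operators $Y_i\partial_{V_i}$ are bounded independently of $x$, and therefore so is \eqref{eq:logN}. As $|t(x)|\ge\min_{\rho\in I}|t|_\rho>0$, equation \eqref{eq:eigen} bounds the $p$-adic absolute values of the $\beta_{j,i}$ independently of $x$. So, after enlarging $n$, we may assume that \emph{for every Gauss point $x$, the module $N_n$ is generated by $\Gamma$-invariant vectors $s_j$}.

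\smallskip\noindent\emph{Step 2: Uniform Taylor expansions.}
Put $w_i=Y_i^{1/p^n}-1$, and let $\nabla_i'$ and $\lambda_\rho$ be as in Lemma~\ref{lem:uniform}. We have
\begin{equation}\label{eq:congr}
w_i^{p^n}\equiv\xi V_i\pmod{p\,\bZ[w_i]}.
\end{equation}
Let $x$ be a Gauss point of parameter $\rho$. Since $|p|\le|\xi|_\rho$, the ring $\cG_{n,K}$ is the ring of functions on the polydisc $|w_i|\le\lambda_\rho$. The invariant generators $s_j$ are horizontal. For $m\in M_n$, write $m\otimes1=\sum f_js_j$ and put $F(w)=\sum_jf_j(w)s_j(0)$. As in \eqref{eq:expansion}, the Taylor coefficients of $F$ are the vectors $(\binom{\nabla'}{k}m)(x)$. By invariance of the $s_j$, the value of $F$ at $\gamma^l$ is $(\gamma^lm)(x)$. Thus Lemma~\ref{lem:uniform} applies, and for $l\in\bN^d$ we obtain
\begin{equation}\label{eq:orbit}
(\gamma^lm)(x)=\sum_{k}\Big(\binom{\nabla'}{k}m\Big)(x)\cdot w^k(\gamma^l),\qquad\Big|\binom{\nabla'}km\Big|_\rho\lambda_\rho^{|k|}\le c\kappa^{|k|}|m|_\rho,
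\end{equation}
with $c$ and $\kappa<1$ independent of $\rho$, $k$ and $m$.

\smallskip\noindent\emph{Step 3: Newton interpolation.}
Consider first one variable, and put $y=Y^{1/p^n}$. The ring $\cP=A_{\inf}[V,y]/(y^{p^n}-1-\xi V)$ lies in $A_{\inf}[1/\xi][y]$. It has the basis $y^jV^l$, with $0\le j<p^n$ and $l\geq 0$. The member of degree $k$ in $y$ has leading coefficient $\xi^{-\lfloor k/p^n\rfloor}$. Put
\[H_k=\xi^{-\lfloor k/p^n\rfloor}\prod_{0\le j<k}(y-q^{j/p^n}).\]
Any product of $p^n$ consecutive factors is congruent to $y^{p^n}-1$ modulo $\xi A_{\inf}[y]$. So $H_k\in\cP$, and the $H_k$ are related to the monomial basis by a unitriangular matrix over $A_{\inf}$. In $d$ variables, the products $H_k=\prod_iH_{k_i}(y_i)$ therefore form an orthonormal basis of $\cG_n$ over $B$.

For $l\in\bN^d$ we have $H_k(\gamma^l)=0$ unless $k\le l$ componentwise. Up to a unit, $H_k(\gamma^k)$ is a product of factors $q^{j/p^n}-1$ with $p^n\nmid j$ and of factors $(q^{j/p^n}-1)/\xi$ with $p^n\mid j$ and $j>0$. Each of them divides $\tau$ in $B_0$. So for $m\in M_n$ there are unique $\Delta_k(m)\in M_n[1/\tau]$ with
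\begin{equation}\label{eq:newton}
\gamma^lm=\sum_{k\le l}H_k(\gamma^l)\,\Delta_k(m)\qquad\text{for all }l\in\bN^d.
\end{equation}

For $j\in\bN^d$, write $w^j=\sum_{k\le j}b_{j,k}H_k$ with $b_{j,k}\in A_{\inf}$. By \eqref{eq:congr}, $b_{j,k}$ lies in $(p,\xi)^{\sum\lfloor j_i/p^n\rfloor}$, so $|b_{j,k}|_\rho\le p^d\lambda_\rho^{|j|}$. Since $\tau$ does not vanish at Gauss points, comparing \eqref{eq:orbit} with \eqref{eq:newton} gives
\begin{equation}\label{eq:series}
\Delta_k(m)=\sum_{j\ge k}b_{j,k}\binom{\nabla'}{j}m
\end{equation}
at every Gauss point. The term of index $j$ has $|\cdot|_\rho$-norm at most $p^dc\kappa^{|j|}|m|_\rho$. Hence the series converges to $\Delta_k(m)$ for each norm $|\cdot|_\rho$, and
\begin{equation}\label{eq:decay}
|\Delta_k(m)|_\rho\le p^dc\,\kappa^{|k|}|m|_\rho\qquad(\rho\in I).
\end{equation}

We claim that $\Delta_k(m)\in M_n$. Suppose that $z=\tau^e\Delta_k(m)\in M_n$ with $e\ge1$. Let $\zeta=\phi^j(\xi)$ be a prime factor of $\tau$, so that $j\ne0$ and $\rho=p^{-j}\in I$. Put $M_\rho=M_\infty\otimes_{R_\infty}\CC^{[\rho,\rho]}(U_\infty)$. This module is complete for $|\cdot|_\rho$, and $\xi$ is invertible on it. So the terms of \eqref{eq:series} lie in $M_\rho$, and hence $z\in\zeta M_\rho$. By (R2) we have $M_\rho/\zeta=M_\infty/\zeta$, so $z\in\zeta M_\infty$. As $\tau$ is square-free, we get $z\in\tau M_\infty\cap M_n=\tau M_n$. The claim follows by descending induction on $e$.

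\smallskip\noindent\emph{Step 4: Descent to level $0$.}
By the claim and \eqref{eq:decay}, we have a bounded $B$-linear map
\[\mu_M:M_n\to M_n\widehat\otimes_B\cG_n,\qquad m\mapsto\sum_k\Delta_k(m)H_k,\]
whose value at $\gamma^l$ is the action of $\gamma^l$. By triangularity and torsion-freeness, an element of $M_n\widehat\otimes\cG_n$ is determined by its values at the $\gamma^l$ with $l\in\bN^d$. The same holds with two copies of $\cG_n$. Since the $\Gamma$-action is a semilinear action, $\mu_M$ is a $\mu$-semilinear coaction.

The closed subgroup $V=0$ is the group scheme $\mu_{p^n}^d$. Its action gives a grading of $M_n$ by $(p^{-n}\bZ/\bZ)^d$, compatible with the grading $R_n=\bigoplus RT^\alpha$. Let $D$ be the part of degree $0$. It is a finite projective $R$-module, and $M_n=D\otimes_RR_n$ because the $T^\alpha$ are units. The group is commutative, so $\mu_M(D)$ consists of $D$-valued functions which are invariant under translation by $\mu_{p^n}^d$. That is, $\mu_M(D)\subset D\la V\ra$. By Proposition~\ref{prop:conv}, this coaction comes from a convergent connection on $D$, and $\Gamma$ acts on $D$ by \eqref{eq:gamma}. Hence $\bM\cong\bM(D)$. \qed

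\begin{rmk}
The proof uses the convergence of $\bM$ only at Gauss points and at zeros of $\tau$. So it is enough to test these.
\end{rmk}

\section{The $p$-adic Riemann--Hilbert correspondence}\label{sec:global}

\subsection{The main correspondence theorem}
For any semi-stable $\fX$, let $\MIC^{\conv}(\fX,I)$ be the $2$-limit of the categories $\MIC^{\conv}(R)$ over the framed affines $\fU$ \'etale over $\fX$. The de Rham complex $\DR(\cD)$ of an object $\cD$ is the \v Cech--de Rham complex constructed in \S\ref{ssec:coh}.

\begin{thm}\label{thm:global}
Let $\fX$ be a semi-stable formal scheme over $A^+$, and let $I\subset(0,+\infty)$.
\begin{enumerate}
\item There is an equivalence $\bM:\MIC^{\conv}(\fX,I)\to\LS^{\conv}(X,\CC^I)$. It preserves ranks, tensor products and duals, and it commutes with pull-back along every morphism of semi-stable formal schemes over $A^+$.
\item There is a quasi-isomorphism $\Leta\rR\nu_*\bM(\cD)\simeq\DR(\cD)$, functorial in $\cD$.
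\item A lifting $\wX$ identifies $\MIC^{\conv}(\fX,I)$ with $\MIC^{\conv}(\wX^I)$, and $\DR(\cD)$ with the usual de Rham complex.
\item If a lifting is given and $I\subset(\frac1{p-1},p)$, then small objects are convergent, and $\bM$ restricts to the equivalence \eqref{eq:old}.
\end{enumerate}
\end{thm}

\begin{proof}[Proof, apart from the assertions on de Rham complexes]
For item (1): Convergent local systems form a stack on $\fX_\et$. The equivalences of Theorem~\ref{thm:local} commute with all morphisms of framed affines, by Construction~\ref{con:M}. Passing to the limit gives the assertion.

For item (3): By item (1), the categories $\MIC^{\conv}(R)$ satisfy \'etale descent. The category $\MIC^{\conv}(\wX^I)$ is obtained by gluing them along the transition maps of $\wX$. So it is their limit.

For item (4): A small connection locally has a basis in which $\nabla_i=\xi\partial_i+A_i$ with $|A_i|_I<\omega$ \cite[Def.~7.1]{CLWYZ}. Moreover $|\xi|_I\le\omega$. A product of $p$ consecutive factors $\nabla_i-j\xi$ is the sum of $\xi^p\,p!\binom{\partial_i-j_0}{p}$ and of terms containing $A_i$. Its norm is at most $\omega^p\max(p^{-1},|A_i|_I/\omega)$. This gives the estimate of Proposition~\ref{prop:conv}(3), so the connection is convergent.

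In \cite{CLWYZ}, the local system of $D$ is the sheaf of horizontal sections of $D\otimes\cO\CC^{I,\dagger}$. Given a lift $\sigma$, their period sheaf is the algebra of overconvergent series in $V$ over $\CC^I$, and $R$ maps to it by $T_i\mapsto\sigma(T_i)(1+\xi V_i)$ \cite[Cor.~4.8]{CLWYZ}. By Proposition~\ref{prop:conv}(3), the Taylor isomorphism is overconvergent. So evaluation at $V=0$ identifies the horizontal sections with $\sigma^*D$, compatibly with changes of $\sigma$. Thus their functor agrees with $\bM$. In particular, small local systems are convergent.
\end{proof}

\subsection{Comparison of cohomology}\label{ssec:coh}
Fix $\cD$, put $\bM=\bM(\cD)$, and choose an \'etale covering of $\fX$ by framed affines $\fU_b$. For a tuple $\underline b=(b_0,\dots,b_k)$, let $j_{\underline b}:\fU_{\underline b}\to\fX$ be the fiber product. Let $\fU=\Spf\cR$ be an affine \'etale over $\fU_{\underline b}$. It inherits $k+1$ framings $T^{(j)}$, with standard liftings $\wR^{(j)}$, connections $D^{(j)}$ and toric towers. The fiber product $U_{\underline b,\infty}$ of these towers over $U$ is affinoid perfectoid, being pro-finite-\'etale over the first tower. Its Galois group has generators $\gamma_{j,i}$.

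Let $\cP$ be the completion along $\fU$ of the exactified product of the liftings, with its maps $p_j:\wR^{(j)}\to\cP$. Choose isomorphisms of liftings $\wR^{(j)}\cong\wR^{(0)}$. By Lemma~\ref{lem:torsor},
\[\cP=\wR^{(0)}[[w^{(1)},\dots,w^{(k)}]],\qquad p_j(T_i^{(j)})=p_0(T_i^{(j)})(1+w_i^{(j)}).\]
Put $w=\xi V$. For $1\le\lambda<|\xi|_I^{-1}$, let $Q_\lambda$ be the ring of series in $V$ over $R^{(0)}$ which converge on the closed polydisc of radius $\lambda$. In $Q_\lambda$, every element of the kernel $(\xi,w)$ of $\cP\to\cR$ is $\xi$ times an element of norm at most $\lambda$. So any $\Lambda$-algebra map between two such rings $\cP$ which respects the augmentations extends uniquely to the rings $Q_\lambda$. Hence $Q_\lambda$ depends neither on the chosen isomorphisms nor on the distinguished index $0$, and it is functorial for the face maps.

For $\lambda$ near $1$, Proposition~\ref{prop:conv}(3) shows that the Taylor isomorphisms identify all the $Q_\lambda$-modules $p_j^*D^{(j)}$. Call this module $E_\lambda$, and put $E=\varinjlim_{\lambda>1}E_\lambda$. Let $\nabla_{j,i}$ be the components of its connection in the basis $\xi^{-1}\dlog p_j(T_i^{(j)})$, and put $\DR(E)=\Kos(\nabla;E)$. The forms $\xi^{-1}\dlog T_i^{(0)}$ and $dV_i^{(j)}$ are another basis. Termwise integration of overconvergent series therefore shows that the face map
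\begin{equation}\label{eq:poincare}
\DR(D^{(0)})\to\DR(E)
\end{equation}
is a quasi-isomorphism.

Sheafifying in $\fU$ gives complexes $\DR(E_{\underline b})$ on $\fU_{\underline b,\et}$. We define $\DR(\cD)$ as the totalization of the semi-cosimplicial complex $k\mapsto\prod_{\underline b}\rR j_{\underline b*}\DR(E_{\underline b})$. If a lifting $\wX$ is given, take the liftings $\wR^{(j)}$ induced by it, so that they are canonically identified. Restriction to the diagonal $V=0$ is then compatible with all face maps, and it is left inverse to \eqref{eq:poincare}. By cohomological descent, $\DR(\cD)$ is the usual de Rham complex. This completes the proof of Theorem~\ref{thm:global}(3).

\begin{proof}[Proof of Theorem \ref{thm:global}(2)]
For $\lambda>1$, Lemma~\ref{lem:koszul} applies to $E_\lambda$. For $k=0$ this is Proposition~\ref{prop:conv}(3). For $k\ge1$ we may assume by symmetry that $j\ne0$. Write $V$ for $V_i^{(j)}$. Then
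\[\nabla_{j,i}=(1+\xi V)\partial_V,\qquad P_l(\nabla_{j,i})=(1+\xi V)^l\,\partial_V^l/l!,\]
and the latter operator has norm at most $\lambda^{-l}$. The operator $\gamma_{j,i}$ defined by \eqref{eq:gamma} is the substitution $1+\xi V\mapsto q(1+\xi V)$.

The towers give maps $\sigma_j:R^{(j)}\to\CC^I(U_{\underline b,\infty})$, which are close by Lemma~\ref{lem:close}(3). So there is a unique continuous map $\sigma:Q_1\to\CC^I(U_{\underline b,\infty})$ with $\sigma p_j=\sigma_j$ for all $j$. It induces a map $E\to\bM(U_{\underline b,\infty})$, which does not depend on the distinguished index, by transitivity of the Taylor isomorphisms. This map commutes with the $\gamma_{j,i}$, by the description just given, or by Construction~\ref{con:M} if $k=0$. We obtain a diagram
\[\DR(E)\xleftarrow{\ \sim\ }\eta_\tau\Kos(\gamma-1;E)\longrightarrow\eta_\tau\Kos(\gamma-1;\bM(U_{\underline b,\infty}))\xleftarrow{\ \sim\ }\Leta\rR\Gamma(U_v,\bM).\]
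The last arrow comes from pull-back to $U_{\underline b,\infty}$. The diagram is functorial in $\fU$ and for the face maps, which act on the Koszul complexes by the evident inclusions.

For $k=0$ the middle arrow is a quasi-isomorphism by Proposition~\ref{prop:ff}. For general $k$, compare the diagram with the one for $(b_0)$ through the face map. By \eqref{eq:poincare}, the middle arrow is again a quasi-isomorphism. Now sheafify, push forward to $\fX_\et$ and totalize. The left end gives $\DR(\cD)$, and the right end gives $\Leta\rR\nu_*\bM$ by cohomological descent.
\end{proof}

In particular, $\DR(\cD)$ does not depend on the covering.

\subsection{Optimality}

\begin{thm}\label{thm:optimal}
Fix $Z$ and $I$. For each lifted semi-stable formal scheme $\wX$, let $\mathcal C(\wX)$ be a set of isomorphism classes of flat connections on $\wX^I$, with an injective map $\Phi$ to the set of isomorphism classes of local systems on $X$. Suppose that for every lifting $\tilde f:\wX'\to\wX$ of a smooth morphism $f$ we have
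\[\tilde f^*\mathcal C(\wX)\subset\mathcal C(\wX'),\qquad\Phi\circ\tilde f^*=f^*\circ\Phi.\]
Then every member of $\mathcal C(\wX)$ is convergent.
\end{thm}
\begin{proof}
After \'etale localization, we may assume that we are given a flat connection $D$ over the ring $R$ of a framed affine. The coaction $\mu$ and the inclusion $\iota$ are two maps $\wR\to\wR\la V\ra$. They agree modulo $\xi$, so both lift the smooth projection $\fU\times\widehat{\mathbb A}^d\to\fU$. Therefore $\Phi(\mu^*D)=\Phi(\iota^*D)$, and hence $\mu^*D\cong\iota^*D$ as connections over $R\la V\ra$. Specialize at a point $x:R\to K$ with $\xi(x)\ne0$. The second connection becomes trivial, so $\mu_x^*D$ has a horizontal basis.
\end{proof}

Non-convergent connections exist for every $I$. On the formal torus, $\nabla=\xi\partial+1$ satisfies $|P_k(\nabla)(1)|_I=|k!|^{-1}\ge1$.

\begin{rmk}\label{rmk:Leta}
The functor $\Leta$ cannot be omitted if $p^{-j}\in I$ for some $j\ne0$. Take $Z=\Spa(C,\cO_C)$, the formal torus of dimension $1$ and the trivial connection, and form the derived reduction modulo $\phi^j(\xi)$. By (R2), the group $H^0$ of the reduction of $\rR\Gamma(X_v,\CC^I)$ is $C\la T^{\pm1}\ra$. For the de Rham complex it is one-dimensional, since $\xi$ is invertible modulo $\phi^j(\xi)$.
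\end{rmk}

\begin{exam}\label{exam:strict}
Keep this $Z$ and $\fX$. Let $p\ge5$ and $I=[\frac12,2]\subset(\frac1{p-1},p)$. Let $\Pi^{p-2}=p$, and consider the connection of rank $p-2$
\[D=R\otimes_{\bQ_p}\bQ_p(\Pi),\qquad\nabla=\xi\partial+\Pi .\]
We have $|\xi|_I=p^{-1/2}<|\Pi|<\omega$. So each $\nabla-j\xi$ multiplies the tensor product norms $|\cdot|_\rho$ by $|\Pi|$, and $D$ is convergent.

Suppose that $D$ is small. Then, over a non-empty affine \'etale over $\fX$, it has a basis whose connection matrix $A$ satisfies $|A|_I<\omega$. The spectral radius of $\nabla$ for $|\cdot|_\rho$ is $|\Pi|$, and it is at most $\max(|\xi|_\rho,|A|_\rho)$. So $g(\rho)=\log_p|A|_\rho$ satisfies
\[-\tfrac1{p-2}\le g(\rho)<-\tfrac1{p-1}\qquad(\rho\in I).\]
Approximating the entries of $A$ by finite sums $\sum[y_n]p^n$ does not change $g$. Hence $g$ is convex and piecewise affine, and each piece has an integer constant term. It follows that $|\rho g'(\rho)|\ge\frac1{p-1}$, so the total variation of $g$ is at least $\frac{\ln4}{p-1}$. By convexity it is at most $\frac2{(p-1)(p-2)}$. This is impossible for $p\geq5$. So $D$ is convergent but not small.
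\end{exam}

\section{The Frobenius action}\label{sec:frob}

Suppose that $I'=I\cap I/p$ is non-empty and does not contain $1/p$. Frobenius gives a map $\phi:\CC^I\to\CC^{I'}$. A \emph{convergent $\varphi$-module} is a convergent local system $\bM$ over $\CC^I$ with an isomorphism $\phi^*\bM\cong\bM\otimes\CC^{I'}$. In this section we indicate the interval by a superscript.

\begin{prop}\label{prop:F}
There is a functor $F^*:\MIC^{\conv}(\fX,I)\to\MIC^{\conv}(\fX,I')$ which is locally the pull-back along any logarithmic lifting of Frobenius. There is a natural isomorphism $\bM(F^*\cD)\cong\phi^*\bM(\cD)$.
\end{prop}
\begin{proof}
Up to a unit of $A_{\inf}$, the element $\phi(\xi)$ is $p-[\varpi^p]$. At each point of $B^{I'}$ these two terms have different absolute values. So $\phi(\xi)$ is a unit of $B^{I'}$, and $p/\phi(\xi)$ is power-bounded. As $\xi^p\equiv\phi(\xi)$ modulo $p$, so is $\xi^p/\phi(\xi)$. We view $B^{I'}$-algebras as $B^I$-algebras through $\phi$, so that closeness is measured by $\phi(\xi)$.

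On a framed affine, let $\varphi:R^I\to R^{I'}$ be induced by a lifting of Frobenius, for instance by $\varphi_0:T_i\mapsto T_i^p$. Since $\phi(\xi)$ is a unit, $\varphi^*D$ is a flat connection. By Lemma~\ref{lem:torsor} with $\mathfrak a=(p)$, any two such maps $\varphi$ are close. So are $\varphi'\circ\tilde f$ and $\tilde f\circ\varphi$, for a lifted morphism $\tilde f$ and a lifting of Frobenius $\varphi'$ on its source. The maps $\mu\circ\varphi_0$ and $\varphi_0$ from $R^I$ to $R^{I'}\la V\ra$ are close too, because $((1+\xi V_i)^p-1)/\phi(\xi)$ is power-bounded. As in Lemma~\ref{lem:close}(2), it follows that $\varphi^*D$ is convergent and that its Taylor isomorphisms are those of $D$. By transitivity, the connections $\varphi^*D$ define an object $F^*\cD$.

Let $\sigma:\wR\to W(S^{\flat\circ})$ be a lift as in Lemma~\ref{lem:close}(3). The maps $\phi\circ\sigma$ and $\sigma\circ\varphi_0$ agree modulo $p$. By \eqref{eq:teich}, their values on $T_i$ differ by a factor in $1+pW(S^{\flat\circ})$. So they are close, and we get a Taylor isomorphism $\sigma^*\varphi_0^*D\cong\phi^*\sigma^*D$. By transitivity, these isomorphisms are compatible with changes of $\sigma$ and of the framed affine.
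\end{proof}

A \emph{convergent $\varphi$-connection} is an object $\cD$ of $\MIC^{\conv}(\fX,I)$ with an isomorphism $F^*\cD\cong\cD|_{I'}$. When Frobenius lifts globally, $F^*$ is the pull-back used in \cite[\S10]{CLWYZ}.

\begin{thm}\label{thm:Frob}
The functor $\bM$ induces an equivalence from convergent $\varphi$-connections to convergent $\varphi$-modules over $\CC^I$.
\end{thm}
\begin{proof}
By construction, $\bM$ commutes with restriction from $I$ to $I'$. Apply Theorem~\ref{thm:global}(1) on $I$ to the underlying objects. Then apply it on $I'$, together with Proposition~\ref{prop:F}, to the Frobenius structures.
\end{proof}

\section{Application: Local systems without smallness}\label{sec:app}

In this section $I\subset(\frac1p,p)$, so that $\tau$ is a unit. For a framed affine $\fU$, let $\fU_N$ be its base change to the chart with coordinates $T_i^{1/p^N}$ and relation $T_0^{1/p^N}\cdots T_h^{1/p^N}=p^{a/p^N}$. It is again a framed affine, and $U_N\to U$ is a finite \'etale covering. Its ring is $R_N$, its toric tower is $U_\infty$, and the standard generators of its Galois group are the $\gamma_i^{p^N}$.

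\begin{prop}\label{prop:kummer}
Every local system on $U$ is convergent with respect to $\fU_N$ for $N\gg0$.
\end{prop}
\begin{proof}
Choose $M_n$ by Theorem~\ref{thm:decompletion} and put $\nabla_i=\tau^{-1}\log\gamma_i$. For $N\ge n$, the operators $p^N\nabla_i$ form a flat connection on $M_N$ for the framing of $\fU_N$. For $m\in M_n$, its Taylor series is
\[\exp\Big(\sum_ip^N\,\frac{\log(1+\xi V_i)}{\xi}\,\nabla_i\Big)m .\]
The $\nabla_i$ are bounded on $M_n$, and $\xi^{-1}\log(1+\xi V_i)\in B\la V\ra$. So for $N\gg0$ this series lies in $M_n\la V\ra$. Its value at $V_i=u$, with the other variables zero, is $\exp(p^N\log\gamma_i)m=\gamma_i^{p^N}m$. Since $M_n$ generates $M_N$, semilinearity extends both facts to $M_N$. Thus $M_N$ is a convergent connection, and $\bM(M_N)$ is the given local system.
\end{proof}

Now let $Z=\Spa(C,\cO_C)$, where $C$ is the completed algebraic closure of a complete discretely valued field with perfect residue field. Let $X$ be a smooth rigid space over $C$. Let $\mathcal B$ be the category of framed affines $\fU$ with an \'etale map $U\to X$, whose morphisms are the $X$-morphisms of generic fibers.

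We use two known facts. First, $\cR=\cO^+(U)$, and the log-structure of $\fU$ is $\cO\cap\cO[1/p]^\times$ \cite[\S1.6]{CK19}. So every morphism in $\mathcal B$ extends uniquely to the log formal schemes. Second, every quasi-compact smooth rigid space over $C$ has an \'etale covering which admits a strictly semi-stable formal model \cite{Tem17}. So $\mathcal B$ is a basis of $X_\et$.

\begin{thm}\label{thm:all}
The functors $\bM$ exhibit the stack of all $\CC^I$-local systems on $X_\et$ as the stackification of the prestack $\fU\mapsto\MIC^{\conv}(\fU,I)$ on $\mathcal B$. If $I=[r,pr]$ with $\frac1p<r<1$, they likewise exhibit the stack of vector bundles on the relative Fargues--Fontaine curve as the stackification of the prestack of convergent $\varphi$-connections.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:global}(1), the functors $\bM$ are fully faithful and commute with the morphisms of $\mathcal B$. By Proposition~\ref{prop:kummer}, they are locally essentially surjective. As their target is a stack, the first assertion follows.

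The relative Fargues--Fontaine curve is obtained from the annulus of radii $[r,pr]$ by identifying its two ends through Frobenius. So its vector bundles are the local systems $\bM$ with an isomorphism $\phi^*\bM\cong\bM\otimes\CC^{[r,r]}$. The second assertion now follows from Theorem~\ref{thm:Frob} in the same way.
\end{proof}

\end{document}
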